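# Generic and non-generic gradient blow-up for the regularized Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kwon and Shim constructed a special class of very steep initial data for which the regularized Saint-Venant equations form a $C^{3/5}$ cusp. We prove that this singularity is generic. Among all $H^s$ data, $s\ge4$, that blow up without vacuum, an open dense set forms exactly one $C^{3/5}$ cusp, and the rescaled solution converges to a Hunter–Saxton profile. We also prove that every exponent $(2k+1)/(4k+1)$ arises from smooth data, which answers a question of the same authors, and that the a priori exponent $1/2$ cannot be improved. Finally, every sufficiently small multiple of any nonzero perturbation of the rest state blows up.

## 1. Introduction

The regularized Saint-Venant (rSV) equations of Clamond and Dutykh [CD] are

$$
\begin{gathered}
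h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac12h^2+S\big)_x=0,\\
S=h^3(u_x^2-u_{tx}-uu_{xx})-h^2\big(hh_{xx}+\tfrac12h_x^2\big).
\end{gathered}\tag{1.1}
$$

Fix a background depth $h_*>0$. Write $U=(h,u)$, $w=u+2\sqrt h$, $z=u-2\sqrt h$, and

$$
E=\tfrac12\int_{\mathbb R}\big(hu^2+(h-h_*)^2+h^3u_x^2+h^2h_x^2\big)\,dx .
$$

The reflection $(h,u)(t,x)\mapsto(h,-u)(t,-x)$ preserves (1.1) and exchanges the roles of $w$ and $z$.

For an integer $s\ge3$, let $\mathcal D^s$ be the set of data with $(h_0-h_*,u_0)\in H^s\times H^s$ and $\inf h_0>0$, with the $H^s$ topology. Let $T_*$ denote the lifespan, and define the set of data that blow up without vacuum:

$$
\mathcal B^s=\Big\{U_0\in\mathcal D^s:\ T_*<\infty,\ \inf_{[0,T_*)\times\mathbb R}h>0\Big\}.
$$

The condition on $h$ is automatic when $E<h_*^3/3$ [LPP, Proposition 2.1]. A superscript $\infty$ denotes the intersection over all $s$. Throughout, $\tau=T_*-t$.

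### 1.1. Previous results

Liu, Pego and Pu [LPP] proved local well-posedness, found a class of data that blow up, and predicted the exponent $3/5$ heuristically.

To my knowledge, the best result on the structure of rSV singularities is due to Kim, Kwon and Shim [KKS1, Theorem 1.1]. They consider $H^5$ data with $E\le h_*^3/6$ and $w_0'(0)=-2/\varepsilon$, where $\varepsilon$ is small and the rescaled slope is close, in weighted norms, to a fixed Hunter–Saxton profile. For these data they prove the following.

- The derivative $z_x$ stays bounded, and $w_x$ blows up at a single point $x_*$.
- The function $w$ stays bounded in $C^{3/5}_{\rm loc}$.
- Near $x_*$, $[w]_{C^\gamma}\asymp\tau^{-(5\gamma-3)/2}$ for $3/5<\gamma\le1$.

They show that the rescaled solution stays near the profile, but not that it converges. They ask whether other exponents can occur. Their later general framework [KKS2] also starts from data near a profile.

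More is known for other equations. For scalar equations of Camassa–Holm type, see [LZ, KKY, KK, ACHS]. For the variational wave equation, which is local, generic singularities were classified in [BC1, BHY], and $3/5$ is among the exponents found there. An infinite hierarchy of cusps for the Euler equations was constructed in [NSV]. These results do not apply to (1.1), which has two wave families coupled by a nonlocal term.

### 1.2. New results

For $k\ge1$, put $\gamma_k=\frac{2k+1}{4k+1}$ and define an odd function $W_k$ by

$$
y_k(\zeta)=\int_0^\zeta(1+v^{2k})^2\,dv,\qquad W_k(y_k(\zeta))=-2\int_0^\zeta(1+v^{2k})\,dv .
$$

Then $W_k'(y_k(\zeta))=-2/(1+\zeta^{2k})$, and $W_k$ solves the Hunter–Saxton profile equation

$$
\big(1+\tfrac12W'\big)W'+\big(W+(2+\tfrac1{2k})y\big)W''=0 .
$$

The function $W_1$ is the profile $\overline W_{1/64}$ of [KKY, KKS1]; its parametric form appears in [KKS2]. The time variable of [KKS1] is $\frac34$ of ours, which explains the factors $\frac43$ below.

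**Definition.** A datum in $\mathcal B^3$ *forms a cusp of order $k$* if, possibly after reflection, there are $\Lambda>0$ and a characteristic $\xi(t)$, with $\dot\xi=u+\sqrt h$ and $\xi(t)\to x_*$, such that the following hold.

**(a)** The function $z_x$ is bounded, and $w_x$ is bounded outside every neighbourhood of $(T_*,x_*)$.

**(b)** Put $y=(x-\xi(t))/(\Lambda\tau^{2+1/(2k)})$. As $(t,x)\to(T_*,x_*)$, with no restriction on $y$,

$$
w(t,x)-w(t,\xi(t))=\tfrac43\Lambda\,\tau^{1+\frac1{2k}}\,W_k(y)\,(1+o(1)),\qquad
w_x(t,x)=\frac{4}{3\tau}W_k'(y)\,(1+o(1)).
$$

**(c)** For every bounded open $\Omega\ni x_*$ and every $\gamma\in[\gamma_k,1]$,

$$
[w(t)]_{C^\gamma(\Omega)}\asymp\tau^{-\frac{(4k+1)\gamma-(2k+1)}{2k}}\qquad\text{as }t\to T_* .
$$

**(d)** The function $z_x(t)$ is uniformly bounded in $C^{1/(4k+1)}(\mathbb R)$. Both $w$ and $z_x$ extend continuously to $t=T_*$. There are $C_1,C_2>0$ such that, at $t=T_*$ and as $x\to0$,

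$$
w(x_*+x)-w(x_*)\sim-C_1\operatorname{sgn}(x)|x|^{\gamma_k},\qquad
z_x(x_*+x)-z_x(x_*)\sim-C_2\operatorname{sgn}(x)|x|^{\frac1{4k+1}} .
$$

For $k=1$, (a) and (c) give conclusions (i)–(iv) of [KKS1, Theorem 1.1]. Properties (b) and (d) are additional.

**Theorem 1 (the $3/5$ cusp is generic).** *Let $s\ge4$, and let $\mathcal G^s\subset\mathcal B^s$ be the set of data that form a cusp of order $1$.*

1. *$\mathcal B^s$ is open in $\mathcal D^s$, and $\mathcal G^s$ is open and dense in $\mathcal B^s$.*
2. *If $s\ge5$, then for data in $\mathcal G^s$ the errors $o(1)$ in (b) are $O(\tau+|x-\xi(t)|^{1/5})$.*
3. *Let $U_0\in\mathcal B^s$. Suppose that, uniformly in $t<T_*$, $z_x$ is bounded, $w$ is bounded in $C^{3/5}_{\rm loc}$, and $w_x$ is locally bounded away from one point. Then $U_0\in\mathcal G^s$.*

No steepness, smallness, weighted decay or closeness to a profile is assumed. By part 3, $\mathcal G^5$ contains all the data of [KKS1], so those solutions also satisfy (b) and (d).

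**Theorem 2 (all orders occur).** *For every $k\ge1$, the data in $\mathcal B^\infty$ that form a cusp of order $k$ are dense in $\mathcal B^3$. So are the data in $\mathcal B^\infty$ for which*

$$
\sup_{t<T_*}[u(t)]_{C^\gamma(\mathbb R)}=\infty\qquad\text{for every }\gamma\in(\tfrac12,1].
$$

Thus the exponents $\frac35,\frac59,\frac7{13},\dots$ all occur, and the $C^{1/2}$ bound given by the energy is optimal. Moreover the $3/5$ cusp, which is stable in $H^4$, is not stable in $H^3$.

**Theorem 3 (small data blow up).** *There is $C_0=C_0(h_*)$ with the following property. If $U_0\in\mathcal D^3$, $0<E\le h_*^3/6$, and*

$$
\rho:=-\min\{\inf w_0',\ \inf z_0'\}\ \ge\ C_0E^{3/4},
$$

*then $U_0\in\mathcal B^3$ and $T_*\le C_0/\rho$. In particular, for every nonzero $(h_1,u_1)\in H^s\times H^s$, the datum $(h_*+\varepsilon h_1,\varepsilon u_1)$ lies in $\mathcal B^s$ for all small $\varepsilon>0$, and $T_*=O(1/\varepsilon)$.*

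We do not treat solutions that approach vacuum. Nor do we describe the profile on the nowhere dense set of data for which $w_x$ and $z_x$ blow up simultaneously.

### 1.3. Method

In mass coordinates, (1.1) is a variational wave equation with a nonlocal force; a related observation is in [GCJ]. We borrow the following ideas:

- linearizing the Riccati equation by the square root of the Jacobian, as is done for the Hunter–Saxton equation [Le];
- bounding the energy flux across characteristics [GHZ, LPP];
- using double characteristic coordinates [BZ], and measuring perturbations together with the shifts of characteristics [BC2].

The main new ingredient is Proposition 3.1, a linearized estimate that holds up to the blow-up time even if both families break at the same point. Together with Proposition 4.1, it shows that a short-wave perturbation of the data is reproduced, to leading order, in the terminal state. Theorems 1 and 2 follow from different choices of this perturbation.

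## 2. Preliminaries

### 2.1. Local theory

We use the following facts from [LPP, Theorem 3.1, the remark following it, and Section 4].

**(F1)** Each $U_0\in\mathcal D^s$ has a unique maximal solution with positive depth and $(h-h_*,u)\in C([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1})$. It conserves $E$.

**(F2)** If $T_*<\infty$ and $\inf h>0$, then $U_x$ is unbounded. In particular, $T_*$ does not depend on $s$.

**(F3)** If $T<T_*(U_0)$, all data in a neighbourhood of $U_0$ in $\mathcal D^s$ have lifespan greater than $T$. On this neighbourhood, the solution map is bounded into $C([0,T];H^s)$ and Lipschitz into $C([0,T];H^{s-1})$. By interpolation, it is continuous into $C([0,T];C_b^{s-1})$.

### 2.2. Mass coordinates

Define $m$ by $dm=h\,dx-hu\,dt$ and $m(0,0)=0$, and use $(t,m)$ as coordinates. Put

$$
c=h^{3/2},\qquad \kappa=\frac{c'}{4c}=\frac3{8h},\qquad \chi=\frac1{2\sqrt c}.
$$

Since $\partial_x=h\partial_m$ and $\partial_t$ is now the material derivative, (1.1) becomes

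$$
(1/h)_t=u_m,\qquad u_t+\big(\tfrac12h^2+S\big)_m=0,\qquad h_{tt}-c(ch_m)_m=h^{-2}S .\tag{2.1}
$$

Let $D_\pm=\partial_t\pm c\,\partial_m$ and $R_\pm=h_t\mp ch_m$. Thus $R_+=-hw_x$ and $R_-=-hz_x$, and

$$
D_\pm h=R_\mp,\qquad D_\pm R_\pm=\kappa(R_\pm^2-R_\mp^2)+h^{-2}S .\tag{2.2}
$$

Eliminating $u$ and $h_{tt}$ from (2.1) gives

$$
\mathcal LS:=-S_{mm}+h^{-4}S=f,\qquad
f=\frac{2h_t^2}{h^3}-\frac{h_m^2}{2}=h^{-3}\big(\tfrac38R_+^2+\tfrac54R_+R_-+\tfrac38R_-^2\big).\tag{2.3}
$$

The energy is $E=\int\mathcal E\,dm$, and (2.1) implies $\mathcal E_t+\mathcal F_m=0$, where

$$
\mathcal E=\frac{u^2}2+\frac{(h-h_*)^2}{2h}+\frac{R_+^2+R_-^2}4,\qquad
\mathcal F=u\Big(\frac{h^2-h_*^2}2+S\Big)+\frac c4(R_+^2-R_-^2).\tag{2.4}
$$

**Lemma 2.1.** *Let $V$ be continuous with $0<\theta^2\le V\le\Theta^2$. Let $S,Q$ be bounded solutions of $S_m=Q+g_1$, $Q_m=VS-g_2$ on $\mathbb R$. Then*

$$
|S(m)|+|Q(m)|\le C\int e^{-\theta|m-m'|}\big(|g_1|+|g_2|\big)(m')\,dm' ,
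$$

*where $C=C(\theta,\Theta)$. If $g_1=0$, then also $S(m)\ge-C\int e^{-\theta|m-m'|}\max(-g_2,0)\,dm'$.*

*Proof.* For the equation $q'=V-q^2$, the interval $[\theta,\Theta]$ is forward invariant and $[-\Theta,-\theta]$ is backward invariant. By compactness there are global solutions $q_\pm$ with $\theta\le\pm q_\pm\le\Theta$.

The bounded functions $Y_\pm=Q-q_\pm S$ satisfy $Y_\pm'=-q_\pm Y_\pm-g_2-q_\pm g_1$. Hence

$$
Y_+(m)=-\int_{-\infty}^me^{-\int_{m'}^mq_+}(g_2+q_+g_1)\,dm',\qquad
Y_-(m)=\int_m^\infty e^{\int_m^{m'}q_-}(g_2+q_-g_1)\,dm'.
$$

Both claims follow from $S=(Y_--Y_+)/(q_+-q_-)$ and $Q=Y_++q_+S$. ∎

### 2.3. A linear system along characteristics

Call a solution *$M$-controlled on $[0,T)$*, where $T\le T_*$, if

$$
T\le M,\qquad E\le M,\qquad \|U_0'\|_\infty\le M,\qquad h\ge1/M\ \text{ on }[0,T)\times\mathbb R .
$$

For such solutions, constants $C$ depend only on $M$ and $h_*$. The energy bound and Lemma 2.1 give

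$$
\|h\|_\infty+\|u\|_\infty+\|R_\pm\|_{L^2(dm)}+\|S\|_\infty+\|S_m\|_\infty\le C .\tag{2.5}
$$

Let $x_\pm(t,\alpha)$ be the characteristic of speed $u\pm\sqrt h$ starting from $x=\alpha$. Let $m_\pm(t,\alpha)$ be its mass coordinate, so that $\partial_tm_\pm=\pm c$ and $m_\pm(0,\alpha)=\int_0^\alpha h_0$. Define $a_\pm>0$ and $b_\pm$ by

$$
\partial_\alpha m_\pm=\sqrt c\,a_\pm^2\quad\big(\text{equivalently, }\partial_\alpha x_\pm=h^{-1/4}a_\pm^2\big),\qquad b_\pm=R_\pm a_\pm .
$$

Along a characteristic, $\partial_t\log\partial_\alpha m_\pm=2\kappa(R_\mp-R_\pm)$ and $\partial_t\log\sqrt c=2\kappa R_\mp$. Using (2.2), we obtain for the functions of $(t,\alpha)$

$$
\partial_ta_\pm=-\kappa b_\pm,\qquad \partial_tb_\pm=(h^{-2}S-\kappa R_\mp^2)\,a_\pm .\tag{2.6}
$$

Initially $a_\pm=h_0^{1/8}$, $b_+=-h_0^{9/8}w_0'$ and $b_-=-h_0^{9/8}z_0'$. Regard (2.6) as a linear system and let $\Psi_\pm(t,\alpha)$ be its fundamental matrix, with $\Psi_\pm(0,\alpha)=I$. It has determinant $1$.

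**Lemma 2.2.** *For an $M$-controlled solution on $[0,T)$, the quantities $\Psi_\pm,\Psi_\pm^{-1},a_\pm,b_\pm$ are bounded by $C$. There is $\bar a=\bar a(M,h_*)>0$ such that*

$$
a_\pm\le\bar a\ \Longrightarrow\ \kappa b_\pm\ge1/C .\tag{2.7}
$$

*Moreover,*

$$
a_\pm(t,\alpha)\ge(T-t)/C .\tag{2.8}
$$

*Proof.* By (2.4) and (2.5),

$$
\pm\frac d{dt}\int_{-\infty}^{m_\pm(t,\alpha)}\mathcal E\,dm=c\,\mathcal E\mp\mathcal F=\frac c2R_\mp^2+O(1).
$$

So $\int_0^TR_\mp^2\,dt\le C$ along each $\pm$ characteristic. Gronwall's inequality bounds $\Psi_\pm$, and hence $\Psi_\pm^{-1}$. Therefore $1/C\le a_\pm+|b_\pm|\le C$.

Integrating (2.2) gives $R_\pm\ge-C$, that is, $b_\pm\ge-Ca_\pm$. Together with the lower bound on $a_\pm+|b_\pm|$, this proves (2.7). Thus, once $a_\pm\le\bar a$, it decreases at rate at least $1/C$. Since it remains positive on $[0,T)$, (2.8) follows. ∎

Let $U_0\in\mathcal B^3$. Then $a_\pm$ is uniformly Lipschitz in $t$, so the *terminal functions*

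$$
A_\pm(\alpha)=\lim_{t\to T_*}a_\pm(t,\alpha)\ge0
$$

exist as uniform limits. They are continuous, and they tend to $h_*^{1/8}$ at infinity because each $a_\pm(t,\cdot)$ does. By (2.7),

$$
a_\pm(t,\alpha)\ge\min\{\bar a,A_\pm(\alpha)\}.\tag{2.9}
$$

Hence $R_\pm=b_\pm/a_\pm$ is bounded if $A_\pm$ has no zero, while $R_\pm\asymp1/\tau$ along a characteristic labelled by a zero. By (F2), at least one of $A_+,A_-$ has a zero.

**Lemma 2.3.** *The set $\mathcal B^3$ is open, and $T_*$ is continuous on it. Each point of $\mathcal B^3$ has a neighbourhood whose solutions are $M$-controlled on their whole lifespans, with a common $M$.*

*Proof.* Let $U_0\in\mathcal B^3$ and $\underline h=\inf h$. For a nearby datum $\tilde U_0$, let $\tilde T\le\min\{T_*(\tilde U_0),T_*+1\}$ be maximal such that $\tilde h\ge\underline h/2$ on $[0,\tilde T)$. The solution $\tilde U$ is $M$-controlled on $[0,\tilde T)$ with a uniform $M$.

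Fix $t_0<T_*$. For one choice of sign and some $\alpha$, we have $a_\pm(t_0,\alpha)\le C(T_*-t_0)$. By (F3), if $\tilde U_0$ is close enough to $U_0$, then

$$
\tilde T>t_0,\qquad \tilde h(t_0)\ge\tfrac34\underline h,\qquad \tilde a_\pm(t_0,\alpha)\le2C(T_*-t_0).
$$

By (2.8), $\tilde T-t_0\le C(T_*-t_0)$. The $L^2$ bounds on $\tilde h_t$ and $\tilde h_m$ give $\|\tilde h(t)-\tilde h(t_0)\|_\infty\le C(t-t_0)^{1/2}$ on $[t_0,\tilde T)$.

If $t_0$ is close to $T_*$, it follows that $\tilde h\ge\frac58\underline h$ on this interval and that $\tilde T<T_*+1$. Hence $\tilde T=T_*(\tilde U_0)$, and $|\tilde T-T_*|\le C(T_*-t_0)$. ∎

We will use the following consequence.

**Continuity principle.** Suppose a quantity is Lipschitz in $t$, locally uniformly in the datum, and depends continuously on the datum at each fixed time before blow-up. Then it is jointly continuous in the datum and in $t$, up to and including $t=T_*$. Indeed, it suffices to compare with its value at a fixed $t_0$ close to $T_*$.

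In particular, $A_\pm\in C_b(\mathbb R)$ depend continuously on $U_0\in\mathcal B^3$. The principle also applies to

$$
\Gamma(t,\alpha):=-h_0(\alpha)^{9/8}\,(\Psi_+)_{12}(t,\alpha).
$$

Constancy of the Wronskian gives $\partial_t\big((\Psi_+)_{12}/a_+\big)=-\kappa h_0^{1/8}a_+^{-2}$. Since $a_+(t')\le a_+(t)+C(t-t')$ for $t'\le t$, we get

$$
\Gamma(t,\alpha)=h_0^{5/4}\,a_+(t)\int_0^t\frac{\kappa}{a_+^2}\,dt'\ \ge\ \frac{t}{C\,(a_+(t)+Ct)}\ \ge\ \frac tC .\tag{2.10}
$$

## 3. Dependence on the data up to the blow-up time

**Proposition 3.1.** *Let $\varphi\in C_c^\infty(\mathbb R)$ and $\eta=\|\varphi\|_{L^1}+\|\varphi'\|_{L^1}$. For $0\le\lambda\le1$, let $U_0^\lambda\in\mathcal D^\infty$ be data with $(w,z)=(w_0+\lambda\varphi,z_0)$. Suppose that all these solutions have lifespan greater than $T$ and are $M$-controlled on $[0,T)$. Then for almost every $\lambda$, all $t<T$ and all $\alpha$,*

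$$
|\partial_\lambda a_-^\lambda(t,\alpha)|+\big|\partial_\lambda a_+^\lambda(t,\alpha)-\Gamma^\lambda(t,\alpha)\varphi'(\alpha)\big|\le C\eta ,
$$

*where $C$ depends only on $M$ and $h_*$.*

*Proof.* By (F3) and the equation, $\lambda\mapsto(h^\lambda-h_*,u^\lambda)$ is Lipschitz into the Hilbert space $H^n((0,T)\times\mathbb R)$ for every $n$. It is therefore differentiable in all these spaces at almost every $\lambda$. Fix such a $\lambda$. All variations below are then smooth and bounded. We must show that the bounds depend only on $M$ and $h_*$.

**Step 1: characteristic coordinates.** Define $X,Y$ by $m=m_+(t,X)=m_-(t,Y)$. They are coordinates on the strip $0\le t<T$, and the initial line is $X=Y$ for every $\lambda$. With $p_\pm=\chi a_\pm^2$,

$$
\partial_+:=\partial_Y=p_-D_+,\qquad \partial_-:=-\partial_X=p_+D_-,\qquad
dm\,dt=\mathcal J\,dX\,dY,\quad \mathcal J=\tfrac12a_+^2a_-^2 .
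$$

Equations (2.2) and (2.6) give

$$
\begin{gathered}
\partial_\pm t=p_\mp,\qquad \partial_\pm m=\pm c\,p_\mp,\qquad \partial_\pm h=\chi a_\mp b_\mp,\\
\partial_\pm a_\pm=-\kappa p_\mp b_\pm,\qquad
\partial_\pm b_\pm=\big(h^{-2}Sp_\mp-\kappa\chi b_\mp^2\big)a_\pm .
\end{gathered}\tag{3.1}
$$

We parametrize characteristics by $v=Y-X$, which satisfies $\partial_\pm v=1$. The speeds are bounded and $\alpha\mapsto\int_0^\alpha h_0$ is bi-Lipschitz. Therefore $0\le v\le C$, and on any box $[0,T)\times I$ with $|I|=1$, each of $X,Y$ ranges over an interval of length at most $C$.

Consider a slab $t_1\le t\le t_2$ and put $\Delta=t_2-t_1$. On a $\pm$ characteristic, $dt=\chi a_\mp^2\,dv$. The Cauchy–Schwarz inequality and Fubini's theorem give

$$
\int a_\mp\,dv\le C\sqrt\Delta,\qquad
\iint_{[t_1,t_2]\times I}(a_++a_-)\,dX\,dY\le C\sqrt\Delta ,\tag{3.2}
$$

where the first integral is over the part of a $\pm$ characteristic inside the slab.

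**Step 2: linearization.** Let $\delta$ be the $\lambda$-derivative at fixed $(X,Y)$, and put $\sigma=\delta t$, $\mu=\delta m$. A subscript $\lambda$ denotes the derivative at fixed $(t,m)$. Thus $\delta G=G_\lambda+\sigma G_t+\mu G_m$ for any function $G$. Set

$$
\begin{pmatrix}\hat a_+\\ \hat b_+\end{pmatrix}
=\begin{pmatrix}\delta a_+\\ \delta b_+\end{pmatrix}
-\Psi_+(t,X)\begin{pmatrix}0\\-h_0(X)^{9/8}\varphi'(X)\end{pmatrix},
\qquad \hat a_-=\delta a_-,\quad \hat b_-=\delta b_- .
$$

The subtracted vector is $O(|\varphi'(X)|)$, and it solves the linear system for $(a_+,b_+)$ in (3.1). Define

$$
L(t)=\sup_{[0,t]\times\mathbb R}\big(|\sigma|+|\mu|+|\delta h|+|\hat a_+|+|\hat a_-|\big),\qquad
K(t)=\eta+L(t)+\sup_{[0,t]\times\mathbb R}\big(|\hat b_+|+|\hat b_-|\big).
$$

At $t=0$ we have $\sigma=0$, $\delta h=\frac12\sqrt{h_0}\,\varphi$ and $\mu=\int_0^X\delta h$, while $\hat a_\pm$ and $\hat b_\pm$ are $O(\|\varphi\|_\infty)$. Hence $K(0)\le C\eta$.

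Put $\epsilon_+=0$ and $\epsilon_-=|\varphi'(X)|$. Then $\int\epsilon_\pm\,dv\le\eta$ along every $\pm$ characteristic. Applying $\delta$ to (3.1) gives

$$
|\partial_+\sigma|+|\partial_+\mu|\le Ca_-K,\qquad
|\partial_\pm\hat a_\pm|\le C(a_\mp K+\epsilon_\pm),\qquad
|\partial_+\delta h|\le C(a_-K+|\hat a_-|),\tag{3.3}
$$

and

$$
|\partial_\pm\sigma|\le C(L+\epsilon_\pm),\qquad
\partial_\pm\hat b_\pm=h^{-2}a_\pm p_\mp\,\delta S+O\big(L+|\hat b_\mp|+\epsilon_\pm\big).\tag{3.4}
$$

**Step 3: the nonlocal term.** We do not bound $\delta S$ pointwise. Instead, we write it as a derivative along characteristics plus an integrable remainder. Let

$$
B=\mathcal L^{-1}(\sigma f),\qquad P=S_\lambda+B_t .
$$

Since $\|f\|_{L^1(dm)}\le C$, Lemma 2.1 gives $|B|+|B_m|\le CL$. Differentiating the two elliptic equations gives

$$
\mathcal LS_\lambda=f_\lambda+4h^{-5}h_\lambda S,\qquad \mathcal LB_t=(\sigma f)_t+4h^{-5}h_tB .
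$$

Liouville's formula $\delta\mathcal J=\mathcal J(\sigma_t+\mu_m)$ implies $\mathcal J^{-1}\delta(\mathcal Jf)=f_\lambda+(\sigma f)_t+(\mu f)_m$. Therefore

$$
\mathcal LP=\mathcal J^{-1}\delta(\mathcal Jf)-(\mu f)_m+4h^{-5}(h_\lambda S+h_tB).
$$

Here $|h_\lambda|\le L(1+|h_t|+|h_m|)$. Lemma 2.1, with $g_1=\mu f$, and (2.5) yield

$$
|P(t,m)|\le CL(t)+C\int e^{-\theta|m-m'|}\,\mathcal J^{-1}|\delta(\mathcal Jf)|(t,m')\,dm' .\tag{3.5}
$$

Now

$$
\mathcal Jf=\tfrac12h^{-3}\big(\tfrac38a_-^2b_+^2+\tfrac54a_+a_-b_+b_-+\tfrac38a_+^2b_-^2\big)
$$

is quadratic in $(a_+,a_-)$. Hence

$$
|\delta(\mathcal Jf)|\le C(a_++a_-)K+C|\varphi'(X)| .
$$

Integrate (3.5) in time along a characteristic in the slab. The characteristic stays within distance $C$ of a fixed value $m_1$. Split the $m'$ integral into the unit intervals $[m_1+n,m_1+n+1]$, on which the exponential is at most $Ce^{-\theta|n|}$. Using $\mathcal J^{-1}dm'\,dt=dX\,dY$ and (3.2), we obtain

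$$
\int|P|\,dt\le C\big(L(t_2)+\sqrt\Delta\,K(t_2)+\eta\big).\tag{3.6}
$$

Finally, $\delta S=P-B_t+\sigma S_t+\mu S_m$. Since $|S_m|\le C$ and $|B_m|\le CL$, this equals $P+\sigma D_\pm S-D_\pm B+O(L)$. Multiplying by $p_\mp$ and using the first part of (3.4),

$$
p_\mp\,\delta S=\partial_\pm(\sigma S-B)+p_\mp P+O(L+\epsilon_\pm).
$$

We have $\sigma S-B=O(L)$, and $\partial_\pm(h^{-2}a_\pm)=O(1)$ by (3.1). So the second part of (3.4) becomes

$$
\Big|\partial_\pm\big[\hat b_\pm-h^{-2}a_\pm(\sigma S-B)\big]\Big|\le C\big(L+|\hat b_\mp|+\epsilon_\pm+p_\mp|P|\big).\tag{3.7}
$$

**Step 4: closing the estimate.** Put $Z=K(t_1)+\sqrt\Delta\,K(t_2)$, and note that $\eta\le Z$. Integrate (3.3) along characteristics from time $t_1$ and use (3.2). This bounds first $\sigma,\mu,\hat a_\pm$, and then $\delta h$, by $CZ$. Thus $L(t_2)\le CZ$.

Next integrate (3.7), using $p_\mp\,dv=dt$ and (3.6). At each point of the slab,

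$$
|\hat b_\pm|\le CZ+C\int|\hat b_\mp|\,dv ,
$$

where the integral is along the $\pm$ characteristic from time $t_1$ to that point. Let $\mathcal N$ be the supremum over the slab of $e^{-\omega v}(|\hat b_+|+|\hat b_-|)$, where $\omega>0$. Then $\mathcal N\le CZ+C\omega^{-1}\mathcal N$. Choose $\omega=2C$. Since $v$ is bounded, we obtain $|\hat b_\pm|\le CZ$ in the slab. Hence

$$
K(t_2)\le C\big(K(t_1)+\sqrt\Delta\,K(t_2)\big).
$$

For $\Delta$ small in terms of $M$ and $h_*$, this gives $K(t_2)\le2CK(t_1)$. A bounded number of such slabs covers $[0,T)$, so $K\le C\eta$ throughout.

The derivative at fixed $(t,\alpha)$ is $\partial_\lambda a_\pm=\delta a_\pm+\sigma\kappa b_\pm$. The proposition now follows from the definitions of $\hat a_\pm$ and $\Gamma$. ∎

## 4. Regularity when only one family breaks

From now on we write $a,b,A,x$ for $a_+,b_+,A_+,x_+$, and $r$ for $R_-$. All quantities are regarded as functions of $(t,\alpha)$ along the $+$ characteristics.

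**Proposition 4.1.** *Let $1=\omega_0\le\omega_1\le\dots\le\omega_n$ satisfy $\omega_i\omega_j\le\omega_{i+j}$ for $i+j\le n$. Let $U_0\in\mathcal D^{n+2}$ generate an $M$-controlled solution with $|r|\le M$, and suppose that*

$$
\|\partial_x^{j+1}U_0\|_\infty\le M\omega_j\qquad(0\le j\le n).
$$

*Then every $(t,\alpha)$-derivative of $(a,b,h,r)$ of order $j\le n$ is bounded by $C\omega_j$, where $C=C(M,n,h_*)$.*

*Proof.* By approximation and (F3), we may assume $U_0\in\mathcal D^\infty$. Put $Q=S_m$, $J=\sqrt c\,a^2$ and $p=\chi a^2$. Since $\partial_\alpha=J\partial_m$ and $pD_-=p\partial_t-\partial_\alpha$, the equations are

$$
a_t=-\kappa b,\qquad b_t=(h^{-2}S-\kappa r^2)a,\qquad h_t=r,\tag{4.1}
$$

$$
p\,r_t-r_\alpha=p(\kappa r^2+h^{-2}S)-\kappa\chi b^2,\tag{4.2}
$$

$$
S_\alpha=JQ,\qquad Q_\alpha=Jh^{-4}S-\sqrt c\,h^{-3}\big(\tfrac38b^2+\tfrac54abr+\tfrac38a^2r^2\big).\tag{4.3}
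$$

We prove the bound for $\mathbf v=(a,b,h,r,S,Q)$ by induction on the order $j$. The case $j=0$ follows from Section 2 and the hypothesis on $r$. Assume the bound for all orders less than $j$.

By the chain rule and $\omega_i\omega_l\le\omega_{i+l}$, derivatives of order $i<j$ of any smooth function of $\mathbf v$ are $O(\omega_i)$. A derivative of order $j$ of such a function is $O(\omega_j)$, plus a term linear in the corresponding derivative of $\mathbf v$ with bounded coefficients.

By (4.1), derivatives of $(a,b,h)$ of order $j$ that contain a $\partial_t$ are $O(\omega_{j-1})$. Likewise $\partial_t^ip=O(\omega_{i-1})$ for $1\le i\le j$. By (4.3), derivatives of $(S,Q)$ of order $j$ that contain a $\partial_\alpha$ are $O(\omega_{j-1})$. Write $r_j,S_j,Q_j$ for the $j$-th time derivatives.

*The elliptic equation.* Applying $\partial_t^j$ to (4.3) gives

$$
\partial_\alpha S_j=JQ_j+O(\omega_j),\qquad \partial_\alpha Q_j=Jh^{-4}S_j+O(\omega_j+|r_j|).
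$$

We apply Lemma 2.1, using $dm=J\,d\alpha$ and $|m_+(t,\alpha)-m_+(t,\alpha')|\ge|\alpha-\alpha'|/C-C$. The result is

$$
\|S_j(t)\|_\infty+\|Q_j(t)\|_\infty\le C\big(\omega_j+\|r_j(t)\|_\infty\big).\tag{4.4}
$$

*The transport equation.* For any derivative $\mathsf D$ of order $j-1$, equation (4.2) gives

$$
\mathsf D r_\alpha=p\,\mathsf D r_t+O(\omega_j).\tag{4.5}
$$

At $t=0$ we have $p\ge1/C$ and $\partial_\alpha^jr=O(\omega_j)$. Repeated use of (4.5) shows that $r_j(0,\cdot)=O(\omega_j)$.

Now apply $\partial_t^j$ to (4.2). The commutator terms $\partial_t^ip\;r_{j+1-i}$ are $O(|r_j|)$ for $i=1$, and $O(\omega_{i-1}\omega_{j+1-i})=O(\omega_j)$ for $i\ge2$. Thus

$$
|(p\partial_t-\partial_\alpha)r_j|\le C\big(|r_j|+\omega_j+p|S_j|\big).
$$

Along a $-$ characteristic, $dt=-p\,d\alpha$, and $\alpha$ ranges over an interval of length at most $C$ (Step 1 of Proposition 3.1). Gronwall's inequality in $\alpha$ gives

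$$
\|r_j(t)\|_\infty\le C\omega_j+C\int_0^t\|S_j(t')\|_\infty\,dt' .
$$

Combining this with (4.4) and using Gronwall's inequality in $t$, we find that $r_j,S_j,Q_j$ are $O(\omega_j)$. By (4.5), so is every derivative of $r$ of order $j$.

It remains to bound $\partial_\alpha^j(a,b,h)$. Applying $\partial_\alpha^j$ to (4.1) gives a linear ODE in $t$ with bounded coefficients, whose source and initial value are $O(\omega_j)$. This completes the induction. ∎

Let $\mathcal B_+^s\subset\mathcal B^s$ be the set of data for which $A_-$ has no zero, or equivalently for which $z_x$ stays bounded. For such data $A$ has a zero.

**Corollary 4.2.** *The set $\mathcal B_+^s$ is open, and the bound on $r$ is locally uniform on it. The functions $a,b,h,r$ extend to Lipschitz functions on $[0,T_*]\times\mathbb R$. The terminal functions*

$$
A\in C_b^{s-2}(\mathbb R)\qquad\text{and}\qquad g:=(\kappa b)(T_*,\cdot)\in C_b(\mathbb R)
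$$

*depend continuously on $U_0\in\mathcal B_+^s$.*

*Proof.* The first sentence follows from the continuity of $A_-$ and from (2.9). Apply Proposition 4.1 with $n=s-2$ and $\omega_j=1$. Together with $a_t=-\kappa b$, it shows that $a,b,h,r$ are Lipschitz and that $\partial_\alpha^ja$ is Lipschitz in $t$ for $j\le s-2$. These bounds are locally uniform in the datum. Now use (F3) and the continuity principle. ∎

## 5. The terminal function determines the singularity

We use the identities

$$
x_\alpha=h^{-1/4}a^2,\qquad w_\alpha=-h^{-5/4}ab,\qquad w_x=-\frac83\,\frac{\kappa b}{a},\qquad z_x=-\frac rh .\tag{5.1}
$$

Let $U_0\in\mathcal B_+^3$ and $A(\alpha_0)=0$. Put $\beta=\alpha-\alpha_0$ and $g_0=g(\alpha_0)$. By (2.7), $g_0>0$. Since $\kappa b$ is Lipschitz,

$$
a(t,\alpha)=A(\alpha)+\int_t^{T_*}\kappa b\,dt'=A(\alpha)+g_0\tau\big(1+O(\tau+|\beta|)\big).\tag{5.2}
$$

**Proposition 5.1.** *Let $U_0\in\mathcal B_+^s$ with $s\ge2k+2$. Suppose that $A$ has exactly one zero $\alpha_0$, and that this zero has order $2k$. Then $U_0$ forms a cusp of order $k$. If $s\ge2k+3$, the errors in (b) are $O(\tau+|x-\xi(t)|^{1/(4k+1)})$.*

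*Proof.* Let $\xi(t)=x(t,\alpha_0)$ and $x_*=\xi(T_*)$. By (5.1), $x(T_*,\cdot)$ is a homeomorphism of $\mathbb R$. So $(t,x)\to(T_*,x_*)$ if and only if $(\tau,\beta)\to0$. Property (a) follows from (2.8) and (2.9).

*Property (b).* Let $\varepsilon$ denote any quantity that tends to $0$ as $(\tau,\beta)\to0$ and is $O(\tau+|\beta|)$ when $s\ge2k+3$. Taylor's formula gives $A=d\beta^{2k}(1+\varepsilon)$ with $d>0$. Put $\zeta=(d/(g_0\tau))^{1/(2k)}\beta$. Then (5.2) reads

$$
a=g_0\tau(1+\zeta^{2k})(1+\varepsilon).
$$

Set $\Lambda=h(T_*,\alpha_0)^{-1/4}g_0^2(g_0/d)^{1/(2k)}$. By (5.1),

$$
x-\xi(t)=\Lambda\tau^{2+\frac1{2k}}\,y_k(\zeta)(1+\varepsilon),\qquad
w_x=\frac4{3\tau}W_k'(y_k(\zeta))(1+\varepsilon).
$$

The first formula says that $y=y_k(\zeta)(1+\varepsilon)$. It also implies $|\beta|\le C|x-\xi|^{1/(4k+1)}$.

Since $|y_k(\zeta)|\le|\zeta|(1+\zeta^{2k})^2$, we have $|yW_k''(y)|\le2k|W_k'(y)|$ for all $y$. Hence $W_k'(y_k(\zeta))=W_k'(y)(1+\varepsilon)$. This proves the formula for $w_x$ with the stated error. Since $W_k'<0$, integration from $\xi(t)$ preserves the relative error and gives the formula for $w$.

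*Property (c).* Put $\varrho=\tau^{2+1/(2k)}$. Since $|W_k'(y)|\asymp(1+|y|)^{\gamma_k-1}$, property (b) gives, near $(T_*,x_*)$,

$$
-w_x\asymp(\varrho+|x-\xi|)^{\gamma_k-1}\le\varrho^{\gamma_k-\gamma}|x-\xi|^{\gamma-1}.
$$

Together with (a), this yields $[w]_{C^\gamma(\Omega)}\le C\varrho^{\gamma_k-\gamma}$. The points $\xi$ and $\xi+\varrho$ give the matching lower bound.

*Property (d).* By (2.9), $a\ge\min(1,\beta^{2k})/C$. Hence

$$
|x(t,\alpha)-x(t,\alpha')|\ge\min(1,|\alpha-\alpha'|)^{4k+1}/C .
$$

As $z_x=-r/h$ is bounded and Lipschitz in $(t,\alpha)$, it extends to $T_*$ and is bounded in $C^{1/(4k+1)}$. The function $w$ also extends, since (2.1) gives $D_+w=-S_m$.

At $t=T_*$, (5.1) gives $x-x_*\sim C\beta^{4k+1}$ and $w-w(x_*)\sim-C'\beta^{2k+1}$ with $C,C'>0$. This is the claim for $w$.

Finally, $r_t$ is bounded, so (4.2) gives $r_\alpha=\kappa\chi b^2+O(a^2)$. Also $h_\alpha=\chi(a^2r-ab)=O(a)$. Therefore $\partial_\alpha(-r/h)$ tends to a negative constant as $(\tau,\beta)\to0$. This gives the claim for $z_x$. ∎

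**Lemma 5.2.** *Let $U_0\in\mathcal B_+^3$, and suppose that $A(\alpha)=o(|\alpha-\alpha_0|^n)$ as $\alpha\to\alpha_0$, for some $n\ge1$. Put $\gamma=\frac{n+1}{2n+1}$. Then $\sup_{t<T_*}[w(t)]_{C^\gamma(\Omega)}=\infty$ for every neighbourhood $\Omega$ of $x(T_*,\alpha_0)$.*

*Proof.* Fix $\epsilon>0$. Let $\beta>0$ be small and take $\tau=\epsilon\beta^n$. By (5.2), $a\asymp\tau$ on $[\alpha_0,\alpha_0+\beta]$, with constants independent of $\epsilon$. By (5.1), the increments of $w$ and $x$ over this interval have sizes comparable to $\tau\beta$ and $\tau^2\beta$. The Hölder quotient is therefore comparable to $\epsilon^{-1/(2n+1)}$, and $\epsilon$ is arbitrary. ∎

## 6. Proofs of Theorems 1 and 2

### 6.1. Short-wave perturbations

Fix $U_0\in\mathcal B^\infty$, a zero $\alpha_0$ of $A=A_+$, and an integer $N\ge2$. Let $\phi\in C_c^\infty(\mathbb R)$ satisfy $\int\phi=0$ and $\phi(0)<0$. For small $\ell>0$, put

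$$
\varphi_\ell(x)=\ell^{N+1}\int_{-\infty}^{(x-\alpha_0)/\ell}\phi .
$$

Let $U_0^\lambda$, $0\le\lambda\le1$, be the corresponding family in Proposition 3.1. Then

$$
\eta=O(\ell^{N+1}),\qquad \|U_0^\lambda-U_0\|_{H^s}=O(\ell^{N+3/2-s}).\tag{6.1}
$$

In this section $y=(\alpha-\alpha_0)/\ell$, and limits are taken as $\ell\to0$. All estimates are uniform when $\phi$ ranges over a compact finite-dimensional family of such functions.

By (6.1) and Lemma 2.3, the $U_0^\lambda$ lie in $\mathcal B^\infty$ and are uniformly controlled. Let $T^\lambda$ be their lifespans, and let $\underline T=\min_\lambda T^\lambda$. Put $\Gamma_*=\Gamma(T_*,\alpha_0)$, which is positive by (2.10). By the continuity principle, $\Gamma^\lambda(\underline T,\alpha)\to\Gamma_*$ uniformly in $\lambda$ and in $\alpha\in\operatorname{supp}\varphi_\ell$.

Integrate Proposition 3.1 in $\lambda$ and let $t\uparrow\underline T$. Uniformly in $\alpha$ and $\lambda$,

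$$
a_-^\lambda(\underline T,\alpha)=a_-^0(\underline T,\alpha)+o(\ell^N),\qquad
a_+^\lambda(\underline T,\alpha)=a_+^0(\underline T,\alpha)+\lambda\ell^N\Gamma_*\phi(y)+o(\ell^N).\tag{6.2}
$$

**Lemma 6.1 (separating the two families).** *For all small $\ell$ there is $\lambda\in[0,1]$ with $U_0^\lambda\in\mathcal B_+^\infty$.*

*Proof.* Since $A(\alpha_0)=0$, (6.2) gives

$$
0\le a_+^1(\underline T,\alpha_0)\le C(T^0-\underline T)+\ell^N\Gamma_*\phi(0)+o(\ell^N).
$$

So $T^0-\underline T\ge\ell^N/C$, and (2.8) gives $a_-^0(\underline T,\cdot)\ge\ell^N/C$. By (6.2), $a_-^\lambda(\underline T,\cdot)>0$ for every $\lambda$. Choose $\lambda$ with $T^\lambda=\underline T$. ∎

**Lemma 6.2 (the perturbed terminal function).** *Suppose in addition that $U_0\in\mathcal B_+^\infty$. For small $\ell$ we have $U_0^1\in\mathcal B_+^\infty$, and its terminal function $A_\ell$ has the following properties.*

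1. *For every $j\ge1$, locally uniformly in $y$,*
$$
\partial_y^j\big[\ell^{-N}(A_\ell-A)(\alpha_0+\ell y)\big]\to\Gamma_*\phi^{(j)}(y).
$$
2. *Every zero $\alpha_\ell=\alpha_0+\ell y_\ell$ of $A_\ell$ satisfies $y_\ell\in\operatorname{supp}\phi$ and*
$$
\ell^{-N}A(\alpha_\ell)+\Gamma_*\phi(y_\ell)\le\Gamma_*\phi(0)+o(1).
$$

*Proof.* Since $\mathcal B_+^3$ is open, all the $U_0^\lambda$ lie in $\mathcal B_+^\infty$ for small $\ell$.

One of the functions $a^\lambda(\underline T,\cdot)$ has a zero. By (6.2), all of them are $O(\ell^N)$ at that point. So (2.8) gives $T^\lambda-\underline T=O(\ell^N)$ for every $\lambda$.

On $[\underline T,T^\lambda]$ we have $\partial_ta^\lambda=-g+o(1)$ uniformly, by Corollary 4.2 and the continuity principle. Integrate this for $\lambda=0$ and $\lambda=1$, and use (6.2). Uniformly in $\alpha\in\mathbb R$,

$$
A_\ell(\alpha)=A(\alpha)+\ell^N\big[\Gamma_*\phi(y)+\vartheta_\ell\,g(\alpha)+o(1)\big],\qquad
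\vartheta_\ell=\frac{T^0-T^1}{\ell^N}=O(1).\tag{6.3}
$$

Hence $\ell^{-N}(A_\ell-A)(\alpha_0+\ell y)-\vartheta_\ell g(\alpha_0)$ converges to $\Gamma_*\phi(y)$ locally uniformly. Apply Proposition 4.1 with $\omega_j=\max(1,\ell^{N-j})$. It shows that the $y$-derivatives of this function of each order $j\ge N$ are bounded uniformly in $\ell$. Interpolation proves part 1.

For part 2, evaluate (6.3) at $\alpha_0$. Since $A_\ell\ge0$,

$$
\vartheta_\ell\,g(\alpha_0)\ge-\Gamma_*\phi(0)-o(1).\tag{6.4}
$$

In particular $\vartheta_\ell\ge1/C$. At a zero $\alpha_\ell$ of $A_\ell$, (6.3) reads

$$
\ell^{-N}A(\alpha_\ell)+\Gamma_*\phi(y_\ell)+\vartheta_\ell\,g(\alpha_\ell)=o(1).\tag{6.5}
$$

Thus $A(\alpha_\ell)=O(\ell^N)$, and (2.7) gives $g(\alpha_\ell)\ge1/C$. Then (6.5) forces $\phi(y_\ell)<0$. So $y_\ell\in\operatorname{supp}\phi$, and $g(\alpha_\ell)=g(\alpha_0)+o(1)$. Inserting (6.4) into (6.5) proves part 2. ∎

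### 6.2. Proof of Theorem 1

Let $\mathcal G_+^s$ be the set of data in $\mathcal B_+^s$ for which $A$ has exactly one zero, with $A''>0$ there. By Proposition 5.1, $\mathcal G_+^s\subset\mathcal G^s$.

*Parts 2 and 3.* Suppose $U_0$ satisfies the hypotheses of part 3, with exceptional point $x_*$. Then $U_0\in\mathcal B_+^s$. By Lemma 5.2 with $n=2$, we have $A''>0$ at every zero of $A$. So the zeros are isolated, and $x(T_*,\cdot)$ is strictly increasing.

Since $w_x$ blows up along the characteristic labelled by any zero, $x(T_*,\cdot)$ maps every zero to $x_*$. Hence there is exactly one zero, and $U_0\in\mathcal G_+^s$. This proves part 3.

Properties (a) and (c) imply the hypotheses of part 3. So $\mathcal G^s$ is the union of $\mathcal G_+^s$ and its reflection, and part 2 follows from Proposition 5.1.

*Openness.* The set $\mathcal B^s=\mathcal B^3\cap\mathcal D^s$ is open by Lemma 2.3. Let $U_0\in\mathcal G_+^s$. There is a compact interval around the zero of $A$ on which $A''>0$, and outside which $A$ has a positive lower bound. By Corollary 4.2, both properties persist for nearby data. Their terminal functions are nonnegative and have a zero, which must therefore be unique and nondegenerate.

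*Density.* Since $\mathcal B^s$ is open, $\mathcal B^\infty$ is dense in it. Take $N=s$, so that the perturbations in (6.1) tend to $0$ in $H^s$. By reflection and Lemma 6.1, it suffices to approximate a datum $U_0\in\mathcal B_+^\infty$.

Let $\alpha_0$ be a zero of $A$. Choose $\phi$ with a unique global minimum at $0$, and with $\phi''>0$ on some interval $[-y_0,y_0]$. By Lemma 6.2(2) and $A\ge0$, all zeros of $A_\ell$ satisfy $y_\ell\to0$.

If $A$ vanishes to finite order at $\alpha_0$, then $A''\ge0$ near $\alpha_0$, because $A\ge0$. If it vanishes to infinite order, then $A''(\alpha_0+\ell y)=O(\ell^N)$ for bounded $y$. In both cases Lemma 6.2(1) gives

$$
\ell^{2-N}A_\ell''(\alpha_0+\ell y)\ge\Gamma_*\phi''(y)-o(1)>0\qquad(|y|\le y_0).
$$

So, for small $\ell$, the function $A_\ell$ has exactly one zero, and it is nondegenerate. Thus $U_0^1\in\mathcal G_+^s$. ∎

### 6.3. Proof of Theorem 2

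**Lemma 6.3.** *Let $U_0\in\mathcal B_+^\infty$, and suppose that $A$ has a zero of finite order $N$ at $\alpha_0$. Let $k\ge1$. Then there are data in $\mathcal B_+^\infty$, arbitrarily close to $U_0$ in $H^{N+1}$, whose terminal function vanishes only at $\alpha_0$, and to order exactly $2k$.*

*Proof.* The order $N$ is even, and $\ell^{-N}A(\alpha_0+\ell y)\to dy^N$ in $C^\infty_{\rm loc}$ for some $d>0$.

Choose $\phi_0\in C_c^\infty$ with $\int\phi_0=0$ such that $\mathcal P(y)=dy^N+\Gamma_*\phi_0(y)$ satisfies

$$
\mathcal P(y)=-1+y^{2k}\quad\text{for }|y|\le y_0,\qquad \mathcal P(y)>-1\quad\text{for }y\ne0,
$$

for some $y_0>0$. To obtain $\phi_0$, multiply $(-1+y^{2k}-dy^N)/\Gamma_*$ by a cutoff with small support. Then add a nonnegative bump away from $0$ to make the integral vanish.

For $1\le j\le2k-1$, choose $\psi_j\in C_c^\infty$ with $\int\psi_j=0$ and $\Gamma_*\psi_j=y^j/j!$ on $[-y_0,y_0]$. For $\nu$ in the closed unit ball of $\mathbb R^{2k-1}$, apply Lemma 6.2 with $\phi=\phi_0+\sum_j\nu_j\psi_j$. Call the resulting terminal function $A_{\ell,\nu}$, and set

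$$
\mathcal M_\ell(\nu)=\Big(\ell^{\,j-N}A_{\ell,\nu}^{(j)}(\alpha_0)\Big)_{1\le j\le2k-1}.
$$

This map is continuous by Corollary 4.2. By Lemma 6.2(1), $\mathcal M_\ell(\nu)\to\nu$ uniformly. Brouwer's theorem, applied to $\nu\mapsto\nu-\mathcal M_\ell(\nu)$, gives $\nu_\ell\to0$ with $\mathcal M_\ell(\nu_\ell)=0$.

Write $A_\ell=A_{\ell,\nu_\ell}$. Its derivatives of orders $1,\dots,2k-1$ vanish at $\alpha_0$. By Lemma 6.2(1), its derivative of order $2k$ is positive on $|y|\le y_0$ for small $\ell$. Taylor's formula gives

$$
A_\ell(\alpha_0+\ell y)>A_\ell(\alpha_0)\ge0\qquad(0<|y|\le y_0).
$$

On the other hand, $A_\ell$ has a zero. By Lemma 6.2(2), every zero satisfies $\mathcal P(y_\ell)\le-1+o(1)$, and so $y_\ell\to0$. Hence $\alpha_0$ is the only zero, and its order is $2k$. By (6.1), the perturbation is $O(\ell^{1/2})$ in $H^{N+1}$. ∎

The density argument in Section 6.2 produces smooth data. So $\mathcal G_+^\infty$ and its reflection are together dense in $\mathcal B^3$. Lemma 6.3 with $N=2$, followed by Proposition 5.1, proves the first assertion of Theorem 2.

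For the second assertion, take $U^{(1)}\in\mathcal G_+^\infty$, with zero $\alpha_0$, and a small $\epsilon>0$. By Lemma 6.3, we can choose inductively $U^{(k)}\in\mathcal B_+^\infty$ whose terminal function vanishes to order $2k$ at $\alpha_0$, with

$$
\|U^{(k+1)}-U^{(k)}\|_{H^{2k+1}}\le2^{-k}\epsilon .
$$

This sequence converges in every $H^s$. Its limit is within $\epsilon$ of $U^{(1)}$ in $H^3$, and so lies in $\mathcal B_+^\infty$ if $\epsilon$ is small. By Corollary 4.2, the terminal function of the limit vanishes to infinite order at $\alpha_0$.

Lemma 5.2 then applies for every $n$. Hence $w$ is unbounded in $C^\gamma$ for every $\gamma>\frac12$. Since $z$ is bounded in $C^1$, the same holds for $u=(w+z)/2$. ∎

## 7. Proof of Theorem 3

In this section constants depend only on $h_*$. By [LPP, Proposition 2.1], $E\ge\frac13(h-h_*)^2(2h+h_*)$ at every point. So $E\le h_*^3/6$ implies $h\ge h_*/2$. By Sobolev's inequality and Lemma 2.1,

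$$
|u|+|h-h_*|\le CE^{1/2},\qquad |S|\le CE,\qquad \kappa\ge\kappa_0>0 .
$$

Since $c\big(\frac{u^2}2+\frac{(h-h_*)^2}{2h}\big)\ge h|u||h-h_*|$, formula (2.4) gives

$$
c\,\mathcal E-\mathcal F\ge\frac c2R_-^2-\frac12|u|(h-h_*)^2-|u||S|\ge\frac c2R_-^2-CE^{3/2}.
$$

After reflection if necessary, there is a $+$ characteristic $m_+(t)$ on which $\rho_0:=R_+(0)\ge h_*\rho/2$. Let $\tilde c(t)$ be its speed. For every $d\in\mathbb R$,

$$
\frac d{dt}\int_{-\infty}^{m_+(t)+d}\mathcal E\,dm\ \ge\ \Big(\frac c2R_-^2-|c-\tilde c|\,\mathcal E\Big)(t,m_+(t)+d)-CE^{3/2}.
$$

Here $|c-\tilde c|\le CE^{1/2}$, and $c=\tilde c$ when $d=0$. Use this inequality once with $d=0$, and once integrated in $d$ against $e^{-\theta|d|}$. Integrating in time, we obtain

$$
\int_0^t\Big(R_-^2(t',m_+(t'))+\int e^{-\theta|m-m_+(t')|}R_-^2(t',m)\,dm\Big)dt'\le C\big(E+tE^{3/2}\big).
$$

By (2.3), $f\ge-CR_-^2$. The lower bound in Lemma 2.1 and equation (2.2) now give, along the characteristic,

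$$
R_+(t)\ge\rho_0-C\big(E+tE^{3/2}\big)+\kappa_0\int_0^tR_+^2\,dt' .
$$

Let $t_1=2/(\kappa_0\rho_0)$. If $\rho\ge C_0E^{3/4}$ with $C_0$ large, then $C(E+t_1E^{3/2})\le\rho_0/2$. Comparison with the Riccati equation gives

$$
R_+(t)\ge\big(2/\rho_0-\kappa_0t\big)^{-1}\qquad\text{for }t<\min(T_*,t_1).
$$

Hence $T_*\le t_1\le C_0/\rho$, after enlarging $C_0$ if necessary.

For the datum $(h_*+\varepsilon h_1,\varepsilon u_1)$ we have $E=O(\varepsilon^2)$, and

$$
w_0'=\varepsilon\big(u_1+h_1/\sqrt{h_*}\big)'+O(\varepsilon^2),\qquad z_0'=\varepsilon\big(u_1-h_1/\sqrt{h_*}\big)'+O(\varepsilon^2).
$$

At least one of $u_1\pm h_1/\sqrt{h_*}$ is a nonzero function that vanishes at infinity, so its derivative is negative somewhere. Thus $\rho$ is at least a fixed positive multiple of $\varepsilon$, while $E^{3/4}=O(\varepsilon^{3/2})$. The criterion therefore applies for all small $\varepsilon$. ∎
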